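\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\newcommand{\h}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}

\title{On the maximum size of linear triple systems without a linear path of given length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an $n$-vertex linear $3$-uniform hypergraph with no linear path of length $k$ has at most $(k/3+c)n$ hyperedges, where $c$ is an absolute constant. This confirms a conjecture of Gy\H{o}ri and Salia and is best possible apart from the value of $c$. Along the way we show that every Steiner triple system has a linear path covering all but a bounded number of its vertices, and that connectivity lowers the constant $1/3$ as soon as $n$ is noticeably larger than $2k$.
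\end{abstract}

\section{Introduction}

A hypergraph is \emph{linear} if any two hyperedges share at most one vertex. We call a linear $3$-uniform hypergraph a \emph{system}. A Steiner triple system is a system in which every pair of vertices lies in a hyperedge. A \emph{linear path} of length $k$, denoted $P_k$, is a sequence $u_0,m_1,u_1,\dots,m_k,u_k$ of $2k+1$ distinct vertices such that every $\{u_{i-1},m_i,u_i\}$ is a hyperedge. The vertices $m_i$ are its \emph{midpoints}. For a \emph{Berge path} of length $k$ one only asks for distinct vertices $u_0,\dots,u_k$ and distinct hyperedges $h_i\supseteq\{u_{i-1},u_i\}$. A hypergraph is connected if any two vertices are joined by a Berge path.

The subject begins with the following theorem \cite{EG}.

\begin{theorem}[Erd\H{o}s-Gallai]
An $n$-vertex graph with no path of length $k$ has at most $(k-1)n/2$ edges.
\end{theorem}

It was extended to Berge paths in uniform hypergraphs in \cite{GKL,DGMT}. For $r\ge3$, connectivity changes the leading constant \cite{GMSTV}.

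\begin{theorem}[Gy\H{o}ri-Methuku-Salia-Tompkins-Vizer]
\label{source}
As first $n$ and then $k$ tend to infinity, the largest connected $r$-uniform hypergraphs on $n$ vertices with no Berge path of length $k$ have
\[
(1+o(1))\frac{k^{r-1}n}{2^{r-1}(r-1)!}
\]
hyperedges.
\end{theorem}

The proof of Theorem \ref{source} works with pairs of vertices that lie in several hyperedges. A linear hypergraph has no such pairs, and different arguments are needed. For Berge paths in systems, the sharp bound was found in \cite{GS}.

\begin{theorem}[Gy\H{o}ri-Salia]
For $k\ge4$, an $n$-vertex system with no Berge path of length $k$ has at most $(k-1)n/6$ hyperedges.
\end{theorem}

The problem for linear paths was raised in \cite{GRS}.

\begin{theorem}[Gy\'arf\'as-Ruszink\'o-S\'ark\"ozy]
An $n$-vertex system with no $P_k$ has at most $3kn/2$ hyperedges.
\end{theorem}

Sharp bounds are known for $k\le4$ \cite{GRS} and for $k=5$ \cite{TWZ}. Gy\H{o}ri and Salia conjectured (see the journal version of \cite{GS}) that the right bound is $kn/3+cn$ for a universal constant $c$. Our main result proves this.

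\begin{theorem}
\label{main}
There is an absolute constant $c$ such that, for all $n$ and $k$, every $n$-vertex system $\h$ with no $P_k$ satisfies
\[
\abs{E(\h)}\le\left(\frac k3+c\right)n.
\]
\end{theorem}

To see that only $c$ can be improved, choose $v\equiv1$ or $3\pmod 6$ with $2k-3\le v\le 2k$. A disjoint union of Steiner triple systems of order $v$ has no $P_k$, and it has $(v-1)n/6\ge(k-2)n/3$ hyperedges.

Theorem \ref{main} comes from two results. The first deals with the case in which the path has to be almost spanning.

\begin{theorem}
\label{spanning}
There are constants $\gamma>0$ and $M$ such that every $n$-vertex system of minimum degree at least $(1-\gamma)n/2$ has a linear path covering all but at most $M$ vertices. In particular, this holds for every Steiner triple system.
\end{theorem}

For Steiner triple systems, a path missing $o(n)$ vertices is given by the theorem of Im, Kim, Lee and Methuku \cite{IKLM} on hypertrees. A bounded error has been hard to reach even for matchings. Keevash, Pokrovskiy, Sudakov and Yepremyan \cite{KPSY} found matchings missing $O(\log n/\log\log n)$ vertices, and the optimal bound for large $n$ is part of Montgomery's work on the Ryser-Brualdi-Stein conjecture \cite{Mont}. Another close relative is Andersen's conjecture on rainbow paths, recently proved for large $n$ in \cite{BMMP}.

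The second result shows that the phenomenon of Theorem \ref{source} also occurs here.

\begin{theorem}
\label{connected}
For every $\eta>0$ there is $\delta>0$ such that the following holds for all large $k$. A connected system on $n\ge(2+\eta)k$ vertices with no $P_k$ has at most $(1-\delta)kn/3$ hyperedges.
\end{theorem}

The proof of Theorem \ref{spanning} uses P\'osa rotations \cite{Posa}. As in \cite{KPSY}, we switch along a random matching chosen in advance, and as in the work of Hatami and Shor \cite{HS} on Latin squares, what one switch releases can be used by a later one. The new step is to reveal the matching gradually and to let two branching searches meet, as in the birthday paradox. A bounded number of uncovered vertices keeps these searches alive, and each gain reveals only $O(\sqrt n\log n)$ hyperedges of the matching. The proof of Theorem \ref{connected} compares the two ends of a random walk inside a random vertex set. This is inspired by the proof of the Erd\H{o}s-S\'os conjecture found by GPT-6 Astra (see \cite{Fred,RS}).

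From now on, path means linear path. We write $v*w=z$ if $\{v,w,z\}$ is a hyperedge, and leave $v*w$ undefined if there is no such $z$. For fixed $v$, the map $w\mapsto v*w$ is injective. A system of minimum degree at least $2k$ contains $P_k$, by greedy extension.

\section{Proof of Theorem \ref{spanning}}

Call an $n$-vertex system \emph{$\gamma$-complete} if its minimum degree is at least $(1-\gamma)n/2$. Equivalently, for each $v$ there are at most $\gamma n$ vertices $w$ with $v*w$ undefined. Deleting $t$ vertices increases the number of such $w$ by at most $t$.

\begin{definition}
For $0\le\alpha<1$, let $A(\alpha)$ be the following statement. There are $\gamma>0$ and $M$ such that, for all large $n$ and any distinct vertices $x,y$ of a $\gamma$-complete $n$-vertex system, there are two disjoint paths, starting at $x$ and at $y$, which together cover all but at most $Mn^\alpha$ vertices. Paths of length zero are allowed.
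\end{definition}

We will prove $A(0)$. Theorem \ref{spanning} follows by taking a hyperedge $\{x,m,y\}$, deleting $m$ and applying $A(0)$. Small values of $n$ are covered by increasing $M$.

\begin{observation}
\label{connect}
Let $x\ne y$ be vertices of a $\frac1{100}$-complete system on $n$ vertices, $n$ large, and let $\abs{Y}\le n/10$. There is a path of length two from $x$ to $y$ whose three inner vertices avoid $Y$.
\end{observation}

Indeed, $x*z$ and $y*z$ are both defined for all but $n/50$ vertices $z$, and for at most $3(\abs Y+2)$ of these one of $z,x*z,y*z$ lies in $Y\cup\{x,y\}$. We call such a path a \emph{connector}.

To get started we use a case of a theorem of Molloy and Reed \cite{MR}: the hyperedges of a system of maximum degree $\Delta$ can be partitioned into $\Delta+O(\Delta^{2/3}\log^4\Delta)$ matchings.

\begin{lemma}
\label{start}
$A(399/400)$ holds with $\gamma=1/100$, and the path from $y$ can be taken to have length zero.
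\end{lemma}

\begin{proof}
Let $\overline N(v)$ be the set of $u$ with $v*u$ undefined, so that $\deg v=(n-\abs{\overline N(v)})/2$. The equations
\[
h(v)=\frac1{\deg v}\sum_{u\in\overline N(v)}\left(\frac12+h(u)\right)
\]
have a solution with values in $[0,1/10]$, because the right side is a contraction of this cube in the maximum norm. Give each hyperedge $e$ the weight $1+\sum_{u\in e}h(u)\in[1,2]$. The total weight at $v$ is
\[
(1+h(v))\deg v+\sum_{u\notin\overline N(v)}h(u)=\frac n2+\sum_uh(u)=:W,
\]
which does not depend on $v$. Keep each hyperedge independently with probability half its weight.

Let $t=\floor{n^{1/100}}$. Independently put each vertex in a set $R$ with probability $n^{-1/400}$, and otherwise in one of $V_0,\dots,V_{2t}$, each with probability $q=(1-n^{-1/400})/(2t+1)$. Let $\h_i$ consist of the kept hyperedges with one vertex in each of $V_{2i-2},V_{2i-1},V_{2i}$. By Observation \ref{connect}, every pair has $\Omega(n)$ internally disjoint connectors. By Chernoff's inequality we may therefore assume that all $\abs{V_j}$ are $(1\pm n^{-1/3})qn$, that all degrees in each $\h_i$ are $(1\pm n^{-1/3})Wq^2$, and that every pair has $\Omega(n^{1-3/400})$ internally disjoint connectors with inner vertices in $R$.

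Since $Wq^2=\Theta(n^{0.98})$, each $\h_i$ has a matching covering all but an $O(n^{-1/4})$ fraction of its vertices. Take the union of these matchings and remove the hyperedges containing $x$ or $y$. We obtain $O(\abs{V_0}+n^{3/4})=O(n^{0.99})$ disjoint paths which cover all but $O(n^{3/4})$ vertices outside $R$. Starting from $x$, join them greedily by connectors through $R\setminus\{x,y\}$.
\end{proof}

The following estimate will be used twice.

\begin{lemma}
\label{drift}
Let $0<\sigma\le1$ and $K\ge200/\sigma$. Let $X_0,X_1,\dots$ be a random sequence, possibly ended at a stopping time, with $X_0$ fixed. Suppose that each increment is at least $-5$, and is at least $K/2$ with probability at least $\sigma$ given the past. Then with probability at least $1-e^{-\sigma X_0/20}$ we have $X_t>t$ for all $t$.
\end{lemma}

\begin{proof}
Since $(1-\sigma)e^{6\sigma/20}+\sigma e^{-4}\le1$, the sequence $e^{-\sigma(X_t-t)/20}$ is a nonnegative supermartingale. It reaches $1$ with probability at most its initial value.
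\end{proof}

The next lemma is the heart of the proof. Starting from Lemma \ref{start}, a bounded number of applications gives $A(0)$, since each multiplies $1-\alpha$ by $3/2$ until $\alpha$ becomes $0$.

\begin{lemma}
\label{step}
Let $0<\alpha<1$ and $\alpha'=\max\{0,(3\alpha-1)/2\}$. Then $A(\alpha)$ implies $A(\alpha')$.
\end{lemma}

\begin{proof}
Let $\gamma\le1/100$ and $M$ be given by $A(\alpha)$. Fix the constants $\eps=\gamma/100$, $\sigma=\eps/16$ and $K=\ceil{200/\sigma}$, and put
\[
p=\frac\eps n,\qquad \rho=n^\alpha\log^2n,\qquad s=\ceil{10Kn^{\alpha'}},\qquad N=\ceil{\sqrt{n/s}\,\log n}.
\]
As $(1-\alpha')/2\le3(1-\alpha)/4$ and $\alpha'<1$, we have
\begin{equation}
\label{sizes}
N\rho=o(n),\qquad Ns=o(n),\qquad N^2s/n\to\infty.
\end{equation}
Let $x\ne y$ be vertices of an $\eps$-complete system. We will find disjoint paths from $x$ and $y$ which miss fewer than $2s$ vertices.

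Fix a set $R$ avoiding $x$ and $y$, with $\abs R\le2\rho$, such that for every $v$ there are at least $\rho/2$ vertices $w\in R$ with $v*w$ defined and outside $R$. A random set of density $\rho/n$, with $x$ and $y$ removed, has these properties by Chernoff's inequality.

\medskip\noindent\textbf{The bank.}
A \emph{triple} will mean a hyperedge with a designated midpoint. Select each triple independently with probability $p$. Give each selected triple, independently and uniformly, a \emph{side} in $\{1,2\}$, a \emph{label} in $[0,1]$, and a \emph{direction}, which is an order of its two other vertices. The \emph{bank} consists of the selected triples that are disjoint from $R\cup\{x,y\}$ and from all other selected triples. With probability $1-o(1)$ it has at most $\eps n$ members, all with distinct labels.

In that case Observation \ref{connect} gives disjoint paths from $x$ and from $y$, avoiding $R$ and with at most $6\eps n+2$ vertices in total, such that the $i$th path traverses the bank triples of side $i$ in the order of their labels, with the given midpoints and directions. Delete $R$ and all vertices of these paths except their last ones. What remains is $\gamma$-complete. By $A(\alpha)$ we can extend the two paths to disjoint paths $Q_1,Q_2$ whose set of uncovered vertices is $R\cup L$, where $\abs L\le Mn^\alpha$. We call uncovered vertices \emph{free}, and the last vertex of a path its \emph{tip}. Let $x_1,x_2$ be the tips of $Q_1,Q_2$.

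We modify the paths by two operations. Let $u$ be the tip of one of them.
\begin{itemize}
\item \emph{Extension.} If $v,a$ are free and $u*v=a$, append $v,a$ to the path.
\item \emph{Rotation.} Suppose that $w$ is free, $u*w=z$, and the path traverses a bank triple in the order $z,a,b$, where $b\ne u$. Replace the hyperedge $\{z,a,b\}$ by $\{z,w,u\}$. The part from $b$ to $u$ is reversed, the new tip is $b$, and $a$ becomes free in place of $w$.
\end{itemize}
A \emph{position} is a list of operations. The resulting tips and free set are determined by the list and by $(x_1,x_2,L)$. Moreover, whether an unused bank triple has been reversed depends only on its side and label and on the sides and labels of the triples in the list. Indeed, a rotation deletes one term from the current sequence of labels on its side and reverses everything after that term.

Thus we can search for a position without knowing $Q_1,Q_2$. Fix $(x_1,x_2,L)$ \emph{before choosing the bank}. We describe a search which, with probability $1-e^{-\Omega(\rho)}$, finds a position with fewer than $2s$ free vertices, valid for all paths $Q_1,Q_2$ as above with these data. There are only $e^{O(n^\alpha\log n)}=e^{o(\rho)}$ choices of $(x_1,x_2,L)$. Hence some bank works for all of them, which proves the lemma.

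\medskip\noindent\textbf{Probes.}
The search examines triples one at a time to see whether they are selected. It keeps a growing set of \emph{touched} vertices, initially $R\cup L\cup\{x,y,x_1,x_2\}$. Every examined triple will contain a touched vertex, and all vertices of a triple found to be selected will be touched. So will all tips and free vertices of the positions we construct.

A \emph{lead} consists of a position, a side with tip $u$, and a free vertex $w$, such that the \emph{pivot} $z=u*w$ is defined and untouched. To \emph{probe} it, go through the unexamined triples containing $z$ until a selected one is found. If there is one, go through the unexamined triples meeting it until a second selected one is found. Then touch $z$ and the vertices of the triples found.

The probe \emph{succeeds with outcome $(a,b)$} if exactly one triple is found, this triple is $\{z,a,b\}$ with midpoint $a$, the vertices $a,b$ were untouched, its side is that of the lead, and in the given position it is traversed from $z$ to $b$. It is then an unused bank triple, and we may rotate at it. Whatever the history of the search, the following hold.
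\begin{enumerate}
\item[(P1)] If $z*a=b$ and $a,b$ are untouched, the probe succeeds with outcome $(a,b)$ with probability at least $p/8$.
\item[(P2)] The probe touches at most four vertices besides $z$. A given untouched vertex other than $z$ is touched with probability at most $12p$.
\end{enumerate}
For (P1), the triple in question is unexamined. At most $9n/2$ other triples meet it, and none of them is known to be selected, so with probability at least $1/2$ none is selected. Given its label, its side and direction are correct with probability $1/4$. For (P2), there are at most three possible first triples containing the given vertex, and then at most nine possible second ones.

\medskip\noindent\textbf{States and rounds.}
A \emph{state} is a position together with $K$ leads on each side, where the $2K$ leads use distinct free vertices. We keep a pool of states, all of whose pivots are distinct and untouched. Initially the pool has $\floor{\rho/(20K)}$ states, each with the empty list as its position. These can be chosen greedily, since for each $i$ at least $\rho/3$ vertices $w\in R$ have $x_i*w$ defined and untouched.

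The search ends successfully if a state has fewer than $2s$ free vertices. Otherwise it removes from the pool a state with the fewest free vertices and performs a \emph{round} of at most $5N$ probes. If a probe touches a pivot of a state in the pool, the round fails at once, and the at most four affected states are discarded. We will show that, whatever the history,
\begin{equation}
\label{round}
\begin{gathered}
\text{with probability at least $1/2$, the round discards no state and adds}\\
\text{$K$ new states, each with two fewer free vertices than the removed one.}
\end{gathered}
\end{equation}
A round that fails adds no state.

Apart from initial states, the pool never holds more than $K$ states with the same number of free vertices. So its size never exceeds $T=\ceil{4K\rho}$. We run at most $T$ rounds. By \eqref{round} and Lemma \ref{drift}, with probability $1-e^{-\Omega(\rho)}$ the pool has more than $t$ states after $t$ rounds for as long as the search runs. In that event the pool does not become empty and round $T$ is not reached, so the search ends successfully. It remains to define a round and prove \eqref{round}.

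\medskip\noindent\textbf{One round.}
Among the free vertices of the removed state choose disjoint sets $F_1,F_2,S$ with $\abs{F_i}=2K+1$ and $\abs S=s$, where $F_i$ contains the free vertices of the $K$ leads on side $i$. We call $F_i$ the \emph{hand} of side $i$. A rotation on this side will always take $w$ from the current hand, and we then replace $w$ by $a$ in the hand. Thus $S$ stays free, and any list of rotations on side $1$ can be combined with any list on side $2$.

The pivots of the removed state and of the states in the pool are \emph{reserved}. We reserve $O(Ns)$ more vertices during the round, and release them at its end unless they are pivots of new states. A vertex is \emph{fresh} if it is neither touched nor reserved. Only fresh vertices will become reserved. The whole search touches $O(N\rho)$ vertices, so by \eqref{sizes} all but $o(n)$ vertices are fresh at all times.

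Consider a lead with hand $F$, free vertex $w$ and pivot $z$. Call its probe \emph{good} if it succeeds with an outcome $(a,b)$ such that $a,b$ were fresh, at least half of the products $b*f$ with $f\in F\setminus\{w\}$ are defined and fresh, and at least half of the products $a*v$ with $v\in S$ are defined and fresh. None of these products lies in $\{z,a,b\}$, by linearity. For fixed $f$, the product $b*f$ is undefined or not fresh for at most $2\eps n$ vertices $b$. So the condition on $F$ excludes at most $4\eps n$ outcomes, and the same is true for $S$. At least $n/2$ outcomes remain, and by (P1) the probe is good with probability at least $\sigma$. A good probe provides $K$ new leads on the same side, at the rotated position, with distinct fresh pivots.

\emph{Step 1.} Start with the $K$ leads on side $1$ and repeat the following $N$ times. Remove a lead and probe it. Drop any leads whose pivots have become touched. If the probe is good, add $K$ new leads and reserve their pivots. By Lemma \ref{drift}, with probability at least $1-e^{-10}$ we never run out of leads and end with more than $N$. Keep $N$ of them. Then do the same on side $2$. By (P2), its $K$ initial pivots are still untouched with probability $1-o(1)$. If any of this goes wrong, the round fails.

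\emph{Step 2.} Go through the $N$ leads on side $2$ and probe those whose pivots are still untouched. Each good probe, with outcome $(a_j,b_j)$ say, creates a \emph{target} $j$. The target consists of the rotated position, $K$ new leads on side $2$, and a set $B_j$ of $\ceil{s/4}$ fresh vertices of the form $a_j*v$ with $v\in S$, none of which is one of the $K$ new pivots. Reserve these pivots and $B_j$. A target is \emph{intact} while all its reserved vertices are untouched.

\emph{Step 3.} Go through the $N$ leads on side $1$, and make the following \emph{attempt} for each one whose pivot $z$ is still untouched. Fix a vertex $f\ne w$ in its hand, and probe the lead. If the probe succeeds with outcome $(a,b)$ and $z'=b*f$ is defined and fresh, rotate and probe the lead given by $f$. The attempt \emph{hits} target $j$ if the second probe succeeds with an outcome $(a',b')$ where $b'\in B_j$, and if before the attempt $j$ was intact and $a,b,z',a'$ were fresh. Stop after $K$ hits. These hit different targets.

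A hit gives a new position. Perform the rotations of the attempt on side $1$ and those of target $j$ on side $2$. The first tip is now $b'=a_j*v$ for some $v\in S$, and both $v$ and $a_j$ are free. Extend the first path by $v,a_j$. Suppose that at the end of the round $b'$ is the only touched reserved vertex of target $j$. Then we have a state: the target supplies $K$ leads on side $2$, and any $K$ vertices of $B_j\setminus\{b'\}$ serve as pivots for the new tip $a_j$ on side $1$. The round fails unless we obtain $K$ states in this way.

We now estimate the probability of failure. By (P2) and \eqref{sizes}, a probe touches a previously untouched reserved vertex other than its pivot with probability $o(1)$. By Markov's inequality, with probability $1-o(1)$ this happens at most $\sigma N/100$ times in the round. Apart from an event of probability $o(1)$, Step 2 therefore creates at least $\sigma N/2$ targets, at least $\sigma N/4$ of them stay intact, and at least $N/2$ leads are available in Step 3.

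Consider an attempt made while at least $\sigma N/4$ targets are intact. Let $B$ be the union of their sets $B_j$, so that $\abs B=\Omega(Ns)$. For fixed $b'\in B$, each of the vertices
\[
b,\qquad a=z*b,\qquad z'=b*f,\qquad a'=z'*b'
\]
determines $b$. Hence they are all defined and fresh for at least $(1-3\eps-o(1))n$ choices of $b$. As $f$ is touched and $z,b'$ are distinct, reserved and untouched, the only possible coincidence among $z,a,b,z',a',b'$ is then $a=a'$. For each $b$ this happens for at most one $b'$. We are left with at least $n\abs B/2$ pairs $(b,b')$. By two applications of (P1), the attempt is a hit with conditional probability at least
\[
\frac{n\abs B}2\left(\frac p8\right)^2=\Omega\left(\frac{Ns}n\right).
\]
Since $N^2s/n\to\infty$, the probability of running out of attempts before the $K$th hit is $o(1)$.

Finally, the targets that are hit have $O(s)$ reserved vertices in total, and the states in the pool have $O(\rho)$ pivots. By (P2), the probability that a target is damaged after being hit, or that a pivot in the pool is touched, is $O(N(s+\rho)/n)=o(1)$. So the round succeeds with probability at least $1-2e^{-10}-o(1)$. This proves \eqref{round} and the lemma.
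\end{proof}

This completes the proof of $A(0)$ and of Theorem \ref{spanning}. \qed

\section{Proof of Theorem \ref{connected}}

In this section $k\to\infty$, and all estimates are uniform in the number of vertices. We write $V_p$ for a random subset of a finite set $V$ which contains each element independently with probability $p$. The first lemma says that adding or removing a well spread random set acts like a small change of $p$.

\begin{lemma}
\label{dominate}
Fix $0<\zeta<1/2$. Let $S_0,S_1$ be disjoint random subsets of $V$, and let $S=S_0\cup S_1$, with $\abs{S_0}\le2$ and $\abs S=O(1)$. Suppose that for all $y\ne z$,
\[
\Prob(z\in S_0)\le\mu,\qquad \Prob(z\in S_1)\le\lambda,\qquad \Prob(y\in S,\ z\in S_1)=O(k^{-2}),
\]
where $\mu,\lambda=O(1/k)$. Put $\lambda^*=\lambda+\zeta^{-2}\mu+k^{-5/4}$. Let $\zeta\le p\le1-\zeta$, let $V_p$ be independent of $S$, and let $h:2^V\to[0,k]$ be increasing. Then
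\[
\E h(V_p\cup S)\le\E h(V_{p+(1-p)\lambda^*})+o(1),\qquad
\E h(V_p\setminus S)\ge\E h(V_{p-p\lambda^*})-o(1).
\]
\end{lemma}

\begin{proof}
Order $V$. For $A\subseteq V$ put $\xi_y=\mathbf 1_A(y)/p$ and define, with expectations over $S_0,S_1$ only,
\[
Z_z=\E\prod_{y\in S,\,y<z}\xi_y,\qquad
Y_z=\E\,\mathbf 1_{S_1}(z)\prod_{y\in S,\,y<z}\xi_y,\qquad
Y'_z=\E\,\mathbf 1_{S_0}(z)\prod_{y\in S_1,\,y<z}\xi_y.
\]
Call $A$ \emph{typical} if $Z_z\ge1-k^{-1/3}$, $Y_z\le\lambda+k^{-4/3}$ and $Y'_z\le\mu+k^{-4/3}$ for all $z$.

Reveal $A=V_p$ in order. The $Z_z$ form a martingale starting at $1$. Its increment at $y$ is $O(\Prob(y\in S))$, and the squares of these bounds sum to $O(1/k)$. For fixed $z$, the martingales that expose $Y_z$ and $Y'_z$ have increments $O(\Prob(y\in S,z\in S_1))$ and $O(\Prob(y\in S_1,z\in S))$. These bounds are $O(k^{-2})$ and sum to $O(1/k)$, so their squares sum to $O(k^{-3})$. Only $O(k^2)$ elements $z$ have $\Prob(z\in S)\ge k^{-2}$, and for the others we always have $Y_z,Y'_z=O(k^{-2})$. By Azuma's inequality, in its maximal form for the $Z_z$, the set $V_p$ is typical with probability $1-e^{-\Omega(k^{1/3})}$.

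The law of $A^*=V_p\cup S$ has density $\E\prod_{y\in S}\xi_y=O(1)$ with respect to that of $V_p$. So $A^*$ is typical with probability $1-o(1/k)$. By Bayes' rule, given the part of $A^*$ before $z$, the probability that $z\in S$ is at most $(Y_z+\zeta^{-2}Y'_z)/Z_z$, evaluated at $A^*$. If $A^*$ is typical this is at most $\lambda^*$, and so the conditional probability that $z\in A^*$ is at most $p+(1-p)\lambda^*$.

Generate $A^*$ one element at a time, by comparing its conditional probabilities with independent uniform variables $U_z\in[0,1]$. Whenever $A^*$ is typical, it lies inside $\{z:U_z\le p+(1-p)\lambda^*\}$. This gives the first inequality. The second follows by taking complements.
\end{proof}

Let $\G$ be a system of minimum degree at least $k/10$, and give each pair $uv$ that lies in a hyperedge a weight $\omega(uv)\in[1/10,1]$. Put $\omega(v)=\sum_u\omega(uv)\ge k/50$. Let $X_0,X_1,\dots$ be the random walk with transition probabilities $P(u,v)=\omega(uv)/\omega(u)\le50/k$. It is reversible, with stationary distribution $\pi$ proportional to $\omega$. We say that step $t$ \emph{meets} the vertices $X_t$ and $X_{t-1}*X_t$. Let $g_z(v)\le100/k$ be the probability that a step from $v$ meets $z$, and put
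\[
\lambda_\ell(u)=\max_z\sum_{t=0}^{\ell-1}\E\left[g_z(X_t)\mid X_0=u\right].
\]

\begin{lemma}
\label{walk}
Let $0<\eps<1$, let $\ell$ be fixed and large in terms of $\eps$, and let $k$ be large. If $\E_\pi\lambda_\ell\le(1-\eps)\ell/k$, then $\G$ contains $P_k$.
\end{lemma}

\begin{proof}
Suppose not, and put $\zeta=\eps/4$ and $V=V(\G)$. From any start $u$, the first $\ell$ steps form a path with probability $1-O(1/k)$. Condition on this. Let $S_0$ be the set met by the first step, and $S_1$ the set met by the other steps. Two given vertices $y,z$ are met by different steps with probability $O(k^{-2})$. The same bound holds for their being met by one step $t\ge2$, because this also requires $X_{t-1}=y*z$. So Lemma \ref{dominate} applies, with
\[
\lambda^*(u)\le\lambda_\ell(u)+102\zeta^{-2}/k.
\]

Let $h_u(A)<k$ be the greatest length of a path which starts at $u$ and has all its other vertices in $A$, and let $\Phi_u(p)=\E h_u(V_p)$. For a path of length $\ell$ from $u$ to $v$ with vertex set $W$, concatenation gives
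\[
h_u\bigl(A\cup(W\setminus\{u\})\bigr)\ge\ell+h_v\bigl(A\setminus(W\setminus\{v\})\bigr).
\]
Take $A=V_p$, and independently take the stationary walk of length $\ell$, conditioned on forming a path. Its law is invariant under reversal, so both ends have the same law $\pi'\le(1+o(1))\pi$. Apply the first inequality of Lemma \ref{dominate} to the left side given $u$, and the second to the right side given $v$. We get
\[
\sum_u\pi'(u)\Bigl(\Phi_u\bigl(p-p\lambda^*(u)+\lambda^*(u)\bigr)-\Phi_u\bigl(p-p\lambda^*(u)\bigr)\Bigr)\ge\ell-o(1).
\]
Integrate over $\zeta\le p\le1-\zeta$. Since $0\le\Phi_u\le k$, the integral of the bracket is at most $k\lambda^*(u)/(1-\lambda^*(u))$. Hence $(1-\eps/2)\ell\le(1-\eps)\ell+102\zeta^{-2}+o(1)$, which is false for large $\ell$.
\end{proof}

We now choose the weights so that vertices of high degree are used less often as midpoints. This gives a gain unless the system contains a piece that is close to a Steiner triple system of order $2k$.

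\begin{lemma}
\label{spot}
For every $0<\beta<1$ there is $\delta>0$ such that the following holds for large $k$. Every system $\h$ with average degree at least $(1-\delta)k$ and no $P_k$ has a vertex set $C$ with $\bigl|\abs C-2k\bigr|\le\beta k$ such that, in the induced system $\h[C]$, for each $v$ at most $\beta k$ products $v*w$ are undefined.
\end{lemma}

\begin{proof}
Let $\beta_0=(\beta/11)^2$. It suffices to find an induced subsystem with at most $(2+\beta_0)k$ vertices and average degree at least $(1-\beta_0)k$. Such a subsystem has at least $2(1-\beta_0)k$ vertices, and on average at most $3\beta_0k$ undefined products per vertex. We obtain $C$ by deleting the at most $9\sqrt{\beta_0}\,k$ vertices with more than $\sqrt{\beta_0}\,k$ undefined products.

Let $\delta$ be small in terms of $\beta_0$, and $\ell$ large in terms of $\delta$. The constants in $O(\cdot)$ below do not depend on $\ell$. We first pass to an expanding subsystem, in the manner of Koml\'os and Szemer\'edi \cite{KS}. Put $D=10^7$ and $\psi(t)=1-\delta\min\{t/(Dk),1\}$. Let $\G$ be a nonempty induced subsystem maximizing $\psi(n)d$, where $n$ is its order and $d$ its average degree. Then $d\ge(1-2\delta)k$ and $n\ge k$.

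A nonempty set $U\subseteq V(\G)$ spans at most $\frac{\psi(n)}{\psi(\abs U)}d\abs U/3\le d\abs U/3$ hyperedges. Applying this to the complement shows that $U$ meets at least $d\abs U/3$ hyperedges. In particular, the minimum degree is at least $d/3$, so $d\le6k$. If $\abs U\le\min\{n,Dk\}/2$, then $\psi(n)/\psi(\abs U)\le1-\delta/(2D)$, so at least a $\delta/(2D)$ fraction of the hyperedges meeting $U$ leave it. Thus there is $\phi=\phi(\delta)>0$ such that, for any weights in $[1/10,1]$,
\begin{equation}
\label{expand}
\sum_{u\in U,\,v\notin U}\omega(uv)\ge\phi\sum_{u\in U}\omega(u)\qquad\text{whenever }\abs U\le\min\{n,Dk\}/2.
\end{equation}

Given a vertex set $B$ and $0\le\theta\le1/4$, define for each hyperedge $e$ and each $z\in e$
\[
\omega(e\setminus\{z\})=\frac13+\theta\left(\frac{\abs{e\cap B}}3-\mathbf 1_B(z)\right).
\]
These weights lie in $[1/6,1/2]$ and sum to $1$ on each hyperedge, so $\sum_v\omega(v)=2dn/3$. If $v\ne z$ lie in a hyperedge $e$, then $\omega(v)g_z(v)=1-\omega(e\setminus\{v\})$. Otherwise $g_z(v)=0$.

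\medskip\noindent\emph{Case 1: $n>Dk$.} Let $\theta=1/4$, and let $B$ be the set of vertices of degree at least $100d$, so that $\abs B\le n/100$. For every $z\in B$ we have $g_z\le g$, where
\[
g(v)=\frac{7/12+\mathbf 1_B(v)}{\omega(v)},\qquad \E_\pi g\le\frac{0.89}d.
\]

To deal with $z\notin B$, fix the start $u$, and put $f_t(v)=\Prob(X_t=v)/\omega(v)$ and $f=(f_1+\dots+f_\ell)/\ell$. Then $\sum_v\omega(v)f(v)=1$, and $Pf_t=f_{t+1}$ by reversibility. Hence
\[
\sum_{vw}\omega(vw)(f(v)-f(w))^2=\frac1\ell\sum_v\omega(v)f(v)\bigl(f_1(v)-f_{\ell+1}(v)\bigr)=O\left(\frac1{\ell k^2}\right).
\]
Let $\tau=100/(Dk^2)$. The set $U=\{v:f(v)>\tau\}$ has total weight at most $1/\tau$, so $\abs U\le Dk/2$. Integrating \eqref{expand} over the level sets of $f$ above $\tau$ and using the Cauchy-Schwarz inequality, we get
\[
\phi\sum_{v\in U}\omega(v)(f(v)-\tau)\le\sum_{vw\text{ meeting }U}\omega(vw)\abs{f(v)-f(w)}=O(\ell^{-1/2}).
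\]
If $z\notin B$, then $g_z\le1/\omega$, and $g_z$ is nonzero on at most $1200k$ vertices. Therefore
\[
\sum_{t=0}^{\ell-1}\E g_z(X_t)\le\frac{100}k+\ell\left(1200k\tau+O\left(\frac1{k\sqrt\ell}\right)\right)\le\frac{0.02\ell}k.
\]
Altogether $\E_\pi\lambda_\ell\le(0.89/d+0.02/k)\ell\le0.95\ell/k$, and Lemma \ref{walk} gives a $P_k$, a contradiction.

\medskip\noindent\emph{Case 2: $(2+\beta_0)k<n\le Dk$.} Now \eqref{expand} applies to the smaller side of every cut. By Cheeger's inequality \cite{SJ}, the second largest eigenvalue of $P$ is at most $1-\phi^2/2$. Also $P(u,v)/\pi(v)=O(1)$. Summing a geometric series on each eigenspace shows that $\sum_{t=1}^{\ell-1}(P^t(u,\cdot)/\pi-1)$ has norm $O(1)$ in $L^2(\pi)$. Consequently, for every $u$,
\[
\lambda_\ell(u)\le\ell\max_z\E_\pi g_z+O(1/k),\qquad\text{where}\quad
\E_\pi g_z=\frac3{2dn}\sum_{e\ni z}\bigl(1+\omega(e\setminus\{z\})\bigr).
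\]
By Lemma \ref{walk}, we reach a contradiction once $\E_\pi g_z\le(1-\delta)/k$ for all $z$.

If $d\ge(1+\beta_0/4)k$, take $\theta=0$, which gives $\E_\pi g_z\le1/d$. Otherwise take $\theta=\beta_0/12$, so that $d\le(1-2\theta)n/2$. Let $B$ be the set of vertices of degree at least $(1-\theta)n/2$. At least $\theta n$ vertices lie outside $B$. For $z\notin B$, the sum over $e\ni z$ is at most
\[
(1-\theta)\frac n2\left(\frac43+\frac{2\theta}3\right)\le\frac{2n}3\left(1-\frac\theta2\right).
\]
For $z\in B$ it equals
\[
\sum_{v:\ v*z\text{ defined}}\left(\frac23-\frac\theta3\bigl(1-\mathbf 1_B(v)\bigr)\right)\le\frac{2n}3\left(1-\frac{\theta^2}2\right).
\]
So $\E_\pi g_z\le(1-\theta^2/2)/d$ for all $z$. For either choice of $\theta$, our bound is at most $(1-\delta)/k$ when $\delta$ is small.

Both cases are impossible, so $n\le(2+\beta_0)k$ and $\G$ is the required subsystem.
\end{proof}

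We can now prove Theorem \ref{connected}. Assume that $\eta\le1/10$, put $\beta=\eta/1000$, and take $\delta\le\beta$ from Lemma \ref{spot}. Suppose that $\h$ is a counterexample, and let $C$ be the set given by the lemma. At most $\abs C^2/6+\beta k\abs C/2\le(2/3+3\beta)k^2$ hyperedges have two or more vertices in $C$. As $k\le n/(2+\eta)$, the number of other hyperedges is at least
\[
\left(\frac{1-\delta}3-\frac{2/3+3\beta}{2+\eta}\right)kn\ge\frac{\eta kn}{10}.
\]
They contain a subsystem $\h'$ of minimum degree at least $\eta k/10$.

By connectivity, there is a shortest Berge path from $C$ to $V(\h')$, possibly of length zero. It is a linear path, and only its first hyperedge can meet $C$. Shorten it, or extend it greedily in $\h'$, to a path $Q$ of length $t=\floor{\eta k/20}$. Then $Q$ starts at some $x\in C$ and has at most $t+2$ vertices in $C$. The system induced on $(C\setminus V(Q))\cup\{x\}$ is $\frac1{100}$-complete. By Lemma \ref{start} it has a path from $x$ missing only $o(k)$ of its vertices. Together with $Q$, this gives a path of length at least
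\[
t+\frac{(2-\beta)k-t}2-o(k)>k,
\]
a contradiction. \qed

\section{Proof of Theorem \ref{main}}

Let $\gamma\le1/100$ and $M$ be given by $A(0)$, and put $\eta=\gamma/100$. Let $k_0$ be a large constant and $c=2k_0+M$. Suppose that, for some $k$, the system $\h$ is a counterexample with the fewest vertices. Then $\h$ is connected and has minimum degree greater than $k/3+c$. The minimum degree is also less than $2k$, so $k\ge k_0$.

By Theorem \ref{connected} we have $n<(2+\eta)k$. On the other hand, $\abs{E(\h)}\le n(n-1)/6$ gives
\begin{equation}
\label{order}
n-1>2k+6c.
\end{equation}

Let $C$ be given by Lemma \ref{spot} with $\beta=\eta$. At most $2\eta k$ vertices lie outside $C$. Since all degrees exceed $k/3$, we can greedily choose disjoint hyperedges, one through each of these vertices, whose other two vertices lie in $C$. (If $C=V(\h)$, choose a single arbitrary hyperedge.) Apply Observation \ref{connect} in $\h[C]$ to join them into one path $Q$, in which the vertices outside $C$ are midpoints. This path has at most $13\eta k$ vertices, it covers $V(\h)\setminus C$, and its ends $x,y$ lie in $C$.

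The system induced on $(C\setminus V(Q))\cup\{x,y\}$ is $\gamma$-complete. By $A(0)$, we can extend $Q$ at its two ends to a path covering all but at most $M$ vertices of $\h$. By \eqref{order}, its length is at least $(n-M-1)/2>k$, a contradiction. \qed

\end{document}
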